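\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\md}{md}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{Contact links in families with constant Milnor number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The link of an isolated hypersurface singularity is a contact submanifold of a sphere, and the Milnor fiber is a Weinstein domain. L\^e and Ramanujam proved that, leaving surfaces aside, the underlying smooth objects do not change in a family with constant Milnor number. We prove the contact and Weinstein versions of their theorem for all families of double points. In particular, these versions hold for every $\mu$-constant family after the square of one new variable is added. More generally, they hold as soon as the family has one hypersurface section with constant Milnor number. For canonical singularities, it follows that the minimal discrepancy is constant in all these families.
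\end{abstract}

\maketitle

\section{Introduction}

\subsection{Contact links.} Let $f:(\C^n,0)\to(\C,0)$ be a holomorphic germ with an isolated critical point, and let $\mu(f)$ be its Milnor number. Let $B_\epsilon$ be a small closed ball centered at the origin, with boundary $S_\epsilon$. The complex tangencies define a contact structure on $S_\epsilon$, for which the link $f^{-1}(0)\cap S_\epsilon$ is a contact submanifold. The {\it contact pair} and the {\it Milnor fiber} of $f$ are
$$
\cP(f)=(S_\epsilon,\ f^{-1}(0)\cap S_\epsilon),\qquad W(f)=f^{-1}(w)\cap B_\epsilon\quad (0<|w|\ll\epsilon).
$$
The first is well-defined up to contactomorphism. The second is a Weinstein domain, well-defined up to deformation equivalence; see \cite{V, CNP, CE}. We say that two germs have the same {\it symplectic type} if their contact pairs are contactomorphic and their Milnor fibers are deformation equivalent. The completions of the Milnor fibers are then exact symplectomorphic.

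By a {\it $\mu$-constant family} we mean a family of germs $f_t$ as above, depending holomorphically on a parameter $t$ in a disc, with $\mu(f_t)$ independent of $t$. For $n\neq 3$, L\^e--Ramanujam \cite{LR} showed that all members of such a family have the same embedded topological type and diffeomorphic Milnor fibers. This article concerns the symplectic form of their theorem.

\begin{question}\label{qu}
Do all members of a $\mu$-constant family have the same symplectic type?
\end{question}

The answer is yes, by Gray stability, if locally in $t$ one Milnor radius serves for all $f_t$. This is so for Whitney equisingular families, and hence for plane curves. We therefore assume throughout that $n\ge3$. Weighted spheres settle the weighted homogeneous case in the same way. For surfaces, Caubel--N\'emethi--Popescu-Pampu \cite{CNP} proved that the oriented link determines its abstract contact structure. This fails in higher dimensions, by Ustilovsky \cite{U}.

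In general one has to allow the Milnor radius of $f_t$ to shrink to zero with $t$, cf.\ \cite{O}. The links of $f_t$ and $f_0$ are then only known to bound a Stein cobordism, and the smooth $h$-cobordism theorem used in \cite{LR} gives no information on its symplectic structure. This is the reason why McLean's theorem \cite{M19}, that the multiplicity is an invariant of the contact pair, does not directly yield the equimultiplicity of $\mu$-constant families. Fern\'andez de Bobadilla--Pe{\l}ka \cite{FP} proved equimultiplicity by comparing Floer homology groups, without answering Question \ref{qu}.

We answer it for singularities of multiplicity two, with no further assumption:

\begin{theorem}\label{thDP}
All members of a $\mu$-constant family of double points have the same symplectic type.
\end{theorem}

Thus Question \ref{qu} has a positive answer up to stable equivalence: for every $\mu$-constant family $f_t$, the symplectic type of $f_t(x)+y^2$ is constant. The square can be replaced by any other singularity:

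\begin{theorem}\label{thTS}
Let $p_t(x)$ and $q_t(y)$ be $\mu$-constant families in disjoint non-empty sets of variables, at least three in total. Then all the germs $p_t(x)+q_t(y)$ have the same symplectic type.
\end{theorem}

Both theorems follow from one numerical criterion, to which we now turn.

\subsection{Hypersurface sections.} If $f=g=0$ defines an isolated complete intersection singularity of codimension two, we write $\mu(f,g)$ for its Milnor number. A {\it $\mu$-constant section} of a family $f_t$ is a holomorphic family of germs $g_t:(\C^n,0)\to(\C,0)$ such that each $(f_t,g_t)$ defines such a singularity, with $\mu(f_t,g_t)$ independent of $t$. The germs $g_t$ need not be generic or non-singular.

\begin{theorem}\label{thMain}
If a $\mu$-constant family has a $\mu$-constant section, then all its members have the same symplectic type.
\end{theorem}

Let $\mu^{(i)}(f)$ be the Milnor number of the restriction of $f$ to a generic linear subspace of dimension $i$, see \cite{T}. Whitney equisingularity amounts to the constancy of all these numbers. For the symplectic type, two of them are enough:

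\begin{cor}\label{corTwo}
If $\mu^{(n)}(f_t)$ and $\mu^{(n-1)}(f_t)$ are constant, then so is the symplectic type of $f_t$.
\end{cor}

In the proof of Theorem \ref{thMain}, the section is used to remove all critical points of middle index from the L\^e--Ramanujam cobordism. The model for this step is the familiar fact that the product of a Stein manifold with $\C$ is subcritical. The Weinstein $h$-cobordism theorem of Cieliebak--Eliashberg \cite{CE} then applies. Flexible $h$-cobordisms were used earlier by Courte \cite{C} to compare symplectizations. Finally we carry the resulting deformation from the hypersurface to the ambient space, by adding a large multiple of a form pulled back from $\C$. This device goes back to the open book constructions of Thurston--Winkelnkemper and Giroux, cf.\ \cite{G, CNP}.

We do not answer Question \ref{qu} in full. What remains is the case of families of multiplicity at least three without a $\mu$-constant section. We do not know if such families exist.

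\subsection{Minimal discrepancies.} Let $\md(f)$ be the infimum of the discrepancies of the exceptional divisors over the singular point of $f^{-1}(0)$. The singularity is canonical if $\md(f)\ge0$, and terminal if $\md(f)>0$. Combined with \cite{M16}, the results above have a purely algebraic consequence.

\begin{cor}\label{corMD}
Let $f_t$ be one of the families in Theorems \ref{thDP}, \ref{thTS} or \ref{thMain}, in $n\ge4$ variables. If one member is canonical, then $\md(f_t)$ is independent of $t$. In particular, if one member is terminal, then all are.
\end{cor}

\section{Weinstein cobordisms}

We collect here the notation and the known results that are needed. The main reference is \cite{CE}.

A {\it Liouville form} is a $1$-form $\lam$ with $d\lam$ symplectic. Its {\it Liouville field} $Z$ is defined by $\iota_Zd\lam=\lam$. In real dimension $2m$, every function $u$ satisfies
\begin{equation}\label{eqZ}
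m\,du\wedge\lam\wedge(d\lam)^{m-1}=du(Z)\,(d\lam)^m .
\end{equation}
A {\it Weinstein cobordism} $(C,\lam,u)$ is a compact cobordism with a Liouville form $\lam$ and a Morse function $u$, such that $\pa_-C$ and $\pa_+C$ are the regular level sets of the minimum and the maximum of $u$, and $Z$ is gradient-like for $u$. In particular $du(Z)\ge0$, with equality only at the critical points of $u$. It is a {\it Weinstein domain} if $\pa_-C$ is empty. It is {\it subcritical} if $\dim C=2m$ and all critical points have index less than $m$.

A {\it Weinstein homotopy} is a smooth family of such structures, in which birth-death critical points are allowed. Two Weinstein domains are {\it deformation equivalent} if they are Weinstein homotopic after being identified by a diffeomorphism.

For a function $u$ on a complex manifold, let $\lam_u=-du\circ J$, where $J$ is the complex structure. If $u$ is strictly plurisubharmonic, then $\lam_u$ is a Liouville form whose Liouville field is the gradient of $u$ for the associated K\"ahler metric. Hence $\lam_u$ restricts to a contact form on every regular level of $u$. A compact regular sublevel set is a Weinstein domain, after a small perturbation making $u$ Morse.

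We will use two stability properties without further comment. First, in a smooth family of compact regular sublevel sets of strictly plurisubharmonic functions, all members are deformation equivalent \cite[Chapter 11]{CE}. Second, in a smooth family of closed contact manifolds with closed contact submanifolds, all pairs are contactomorphic. This is Gray stability together with isotopy extension \cite[Theorems 2.2.2 and 2.6.12]{G}.

\begin{theorem}\label{thCE}{\rm(\cite[Theorem 14.1, Corollary 14.2]{CE})}
Let $(C,\lam,u)$ be a subcritical Weinstein cobordism of dimension $2m$. Assume one of the following:

(a) $m\ge3$ and $C$ is diffeomorphic to $\pa_-C\times[0,1]$;

(b) $m=2$, $C$ is connected, $\pa_-C\neq\emptyset$, and $\chi(C,\pa_-C)=0$.

\noindent Then there is a Weinstein homotopy $(\lam_s,u_s)$, $s\in[0,1]$, starting at $(\lam,u)$, such that $u_1$ has no critical points, $u_s=u$ near $\pa C$, and $\lam_s=\lam$ near $\pa_-C$.
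\end{theorem}

\begin{rmk}
Case (a) is the Weinstein $h$-cobordism theorem. The boundary conditions are those of \cite[Theorem 14.1]{CE}, from which it is deduced. In dimension four, that theorem lifts to a Weinstein homotopy every Morse homotopy of $u$ which is fixed near $\pa C$ and has no critical points of index greater than $1$. Under (b), the critical points of index $0$ can be cancelled against points of index $1$ without creating new ones \cite[Theorem 8.1]{Mh}. No points of index $1$ remain, because $\chi(C,\pa_-C)=0$. This gives the required Morse homotopy.
\end{rmk}

The next lemma is a variant of \cite[Corollary 3.4]{Ms}.

\begin{lemma}\label{lemCS}
Let $(V,0)\subset(\C^n,0)$ be either $(\C^n,0)$ or an isolated complete intersection singularity. Let $p_1,\ldots,p_k$, with $k\ge0$, be holomorphic germs vanishing at $0$. There exists $\epsilon>0$ such that, for all $c_1,\ldots,c_k\ge0$, the function $|x|^2+\sum_ic_i|p_i|^2$ has no critical point on $(V\cap B_\epsilon)\setminus\{0\}$.
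\end{lemma}

\begin{proof}
A point of $V\setminus\{0\}$ is critical for some $c_i\ge0$ if and only if a certain linear system, in the $c_i$ and the Lagrange multipliers, has a solution with $c_i\ge0$. The coefficients of the system are real analytic in $x$. By the Tarski--Seidenberg theorem, such points form a semianalytic set.

If this set accumulates at $0$, the curve selection lemma gives a real analytic arc $x(r)$ with $x(0)=0$, lying in the set for $r>0$. For small $r>0$, the derivative of $|x(r)|^2$ is positive and those of the $|p_i(x(r))|^2$ are non-negative. So $x(r)$ is not critical for any $c_i\ge0$, a contradiction.
\end{proof}

We also use the following classical facts. The Milnor fiber of $f$ has the homotopy type of a bouquet of $(n-1)$-spheres, and the link is $(n-3)$-connected \cite[Theorems 6.5 and 5.2]{Ms}. The L\^e--Greuel formula \cite{L, Gr} states that
\begin{equation}\label{eqLG}
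\mu(f)+\mu(f,g)=\dim_\C\cO_{\C^n,0}/\big((f)+I_2(df,dg)\big),
\end{equation}
where $I_2$ is the ideal of $2\times2$ minors of the Jacobian matrix. Finally, let $F(x,t)=f_t(x)$ be a $\mu$-constant family. By L\^e--Saito and Teissier \cite{LS, T}, $|\pa F/\pa t|$ is bounded near $(0,0)$ by a constant multiple of $|df_t|$. By the {\L}ojasiewicz gradient inequality, $|F|^\theta$ is bounded by a constant multiple of $|dF|$, for some $\theta<1$. Therefore
\begin{equation}\label{eqLS}
|f_t(x)|/|df_t(x)|\longrightarrow0\qquad\text{as }(x,t)\to(0,0),\ x\ne0 .
\end{equation}

\section{The L\^e--Ramanujam cobordism}

Let $f_t$ be a $\mu$-constant family with a $\mu$-constant section $g_t$. Put $X_t=f_t^{-1}(0)$ and $m=n-1\ge2$. The parameter disc is connected, and any of its points can be taken as the origin. So, to prove Theorem \ref{thMain}, it suffices to compare $f_0$ with $f_t$ for small $t$. In this section we compare their Milnor fibers.

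\subsection{The outer ball.} Choose $\epsilon$ so small that $f_0$ and $g_0|_{X_0}$ have no critical points in $B_\epsilon\setminus\{0\}$, and that Lemma \ref{lemCS} holds in the following three cases: for $\C^n$ with the germ $f_0$, for $X_0$ with the germ $g_0$, and for $X_0\cap g_0^{-1}(0)$ with $k=0$. After a homothety we may assume that $\epsilon=1$. Write
$$B=B_1,\qquad A=\{1/2\le|x|\le1\}.$$
For small $t$, the functions $f_t$ and $g_t$ are defined on a fixed open ball $B'\supset B$.

\begin{lemma}\label{lemOut}
The following hold for all sufficiently small $t$.

(a) Neither $f_t$ nor $g_t|_{X_t}$ has a critical point in $B\setminus\{0\}$.

(b) For all $c\ge0$, the function $|x|^2+c|g_t|^2$ has no critical point on $X_t\cap A$.

(c) For all $c\ge0$, the number $1$ is a regular value of $|x|^2+c|f_t|^2$ on $B'$.
\end{lemma}

\begin{proof}
(a) The ideals in \eqref{eqLG}, formed for all $t$, define an analytic space whose part over $B$ is finite over a small disc in the $t$-line. The total length of its fiber at $t$ is at most the length at $t=0$. By \eqref{eqLG} and the hypotheses, the origin alone contributes this length for every $t$. So the fiber has no other point. The same argument applies to the Jacobian ideal of $f_t$.

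(b) Otherwise there are $t_j\to0$, $c_j\ge0$, and points $x_j\in X_{t_j}\cap A$ at which
$$
\pa|x|^2+z_j\,dg_{t_j}=0\quad\text{on }T_{x_j}X_{t_j},\qquad\text{where } z_j=c_j\,\overline{g_{t_j}(x_j)}.
$$
We may assume that $x_j\to p\in X_0\cap A$. Since $dg_0\ne0$ on $T_pX_0$, the $z_j$ are bounded, and we may assume that they converge too. If $g_0(p)\ne0$, then the $c_j$ converge to some $c\ge0$, and $p$ is critical for $|x|^2+c|g_0|^2$ on $X_0$. If $g_0(p)=0$, then $p$ is critical for $|x|^2$ on $X_0\cap g_0^{-1}(0)$. Both cases were excluded by the choice of $\epsilon$.

(c) The level set lies in $B$. The proof of (b), with $(\C^n,f_t)$ in place of $(X_t,g_t)$, excludes critical points in $A$. At a critical point of the level set with $|x|\le1/2$, one has
$$c|f_t|^2=1-|x|^2\ge 3/4\qquad\text{and}\qquad c\,|f_t|\,|df_t|=|x|\le 1/2 .$$
Hence $f_t(x)\neq0$ and $|df_t(x)|\le|f_t(x)|$. Suppose such points $x_j$ exist for $t_j\to0$, and let $x_j\to p$. By \eqref{eqLS}, $p\ne0$. Then $df_0(p)\ne0$, and so $f_0(p)\ne0$. Thus the $c_j$ converge to some $c\ge0$, and $p$ is critical for $|x|^2+c|f_0|^2$. This was also excluded.
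\end{proof}

For $(t,w)$ near $(0,0)$, the fibers $f_t^{-1}(w)$ are transverse to $\pa B$. By (a), they are smooth in $B$ when $w\ne0$. So, for small $t$ and small $w\neq 0$,
\begin{equation}\label{eqBigW}
f_t^{-1}(w)\cap B\quad\text{is deformation equivalent to } W(f_0).
\end{equation}
Likewise, by varying first $t$ and then $c$, we obtain from (c) contactomorphisms
\begin{equation}\label{eqBigP}
\cP(f_0)\cong\big(\{|x|^2+c|f_t|^2=1\},\ X_t\cap\pa B\big)\qquad\text{for all }c\ge0 .
\end{equation}

\subsection{A subcritical function.}\label{subSub} From now on we fix a small $t$ and write $f,g,X$ for $f_t,g_t,X_t$. Multiplying $g$ by a constant, which does not affect Lemma \ref{lemOut}, we arrange that $|g|^2\le1/4$ on $B$. Choose $\delta<1/2$ such that Lemma \ref{lemCS} holds on $B_\delta$ for $X$ with the germ $g$, and for $\C^n$ with the germs $f,g$.

Let $h:[0,\infty)\to[0,\infty)$ be smooth, convex and non-decreasing, with $h=0$ on $[0,1/4]$ and $h(1)=1$. For $0<\kappa\le1$ and $0\le s\le1$, define on $B'$
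$$
\varphi=\kappa|x|^2+h(|x|^2)+|g|^2,\qquad \varphi_s=(1-s)|x|^2+s\varphi .
$$
These functions are strictly plurisubharmonic. They satisfy $\varphi_s<1$ for $|x|\le1/2$ and $\varphi_s>1$ for $|x|>1$. At every point, $d\varphi_s$ is a positive multiple of $d|x|^2+c\,d|g|^2$ for some $c\ge0$. By Lemma \ref{lemOut}(b) and the choice of $\delta$, all critical points of $\varphi_s$ on $(X\cap B)\setminus\{0\}$ therefore satisfy $\delta<|x|<1/2$.

\begin{prop}\label{propHess}
If $\kappa$ is small enough, then at every critical point of $\varphi$ on $(X\cap B)\setminus\{0\}$ the Hessian is positive definite on a real subspace of dimension $m+1$.
\end{prop}

\begin{proof}
Suppose this fails for a sequence $\kappa_j\to0$, at critical points $x_j$. We may assume that $x_j\to p\in X$, with $\delta\le|p|\le1/2$. By Lemma \ref{lemOut}(a), there are holomorphic coordinates $(z,y)\in\C\times\C^{m-1}$ on $X$ near $p$ with $z=g$. Let $Q_j$ and $Q$ be the real Hessians of $|x|^2$ in these coordinates, at $x_j$ and at $p$. Then $Q_j\to Q$. Near $x_j$ we have $\varphi=\kappa_j|x|^2+|z|^2$, so the Hessian of $\varphi$ at $x_j$ is $\kappa_j$ times the quadratic form
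\begin{equation}\label{eqH}
Q_j+(2/\kappa_j)\,|dz|^2 .
\end{equation}

Strict plurisubharmonicity means that $Q(v)+Q(iv)>0$ for $v\ne0$. So if $Q\le0$ on a real subspace $N\subset\{0\}\times\C^{m-1}$, then $Q$ is positive definite on $iN$. It follows that $Q$ is positive definite on some real subspace $P\subset\{0\}\times\C^{m-1}$ of dimension $m-1$. For a large constant $b$, the form $Q+b|dz|^2$ is then positive definite on $\C\oplus P$. Hence so is \eqref{eqH} for large $j$. As $\C\oplus P$ has real dimension $m+1$, this is a contradiction.
\end{proof}

Fix such a $\kappa$, and fix $a$ with $0<a<\kappa\delta^2$. Then $\{\varphi_s\le a\}$ lies in the interior of $B_\delta$. Both $a$ and $1$ are regular values of $\varphi_s|_X$ for all $s$. By compactness, the same holds on $f^{-1}(w)$ for small $w$. For such $w$, let
$$
C_w=f^{-1}(w)\cap\{a\le\varphi\le1\}.
$$
These are compact smooth cobordisms, forming a smooth family that includes $w=0$. For $w\ne0$, let
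$$
W_-=f^{-1}(w)\cap\{\varphi\le a\},\qquad W_+=f^{-1}(w)\cap\{\varphi\le1\}=W_-\cup C_w .
$$
The family $\varphi_s$ and \eqref{eqBigW} show that $W_+$ is deformation equivalent to $W(f_0)$. The same family shows that $W_-$ is deformation equivalent to $f^{-1}(w)\cap B_{\sqrt a}$, which is $W(f_t)$ since $\sqrt a<\delta$.

The property in Proposition \ref{propHess} is preserved by $C^2$-small perturbations of a function on a compact manifold. It therefore holds for $\varphi|_{C_w}$ when $w$ is small. It still holds after a small perturbation, supported in the interior of $C_w$, which makes this function Morse and keeps it strictly plurisubharmonic. All indices are then at most $2m-(m+1)=m-1$. In this way $C_w$ becomes a subcritical Weinstein cobordism, for all small $w$ including $w=0$.

\begin{lemma}\label{lemTop}
The cobordism $C_w$ satisfies the hypotheses of Theorem \ref{thCE}.
\end{lemma}

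\begin{proof}
The $C_w$ are all diffeomorphic, so we may take $w\ne0$. By excision,
$$H_i(C_w,\pa_-C_w;\Z)=H_i(W_+,W_-;\Z).$$
The left side vanishes for $i\ge m$, since $C_w$ is subcritical. The right side vanishes for $i<m$, since $W_+$ and $W_-$ are $(m-1)$-connected. So all these groups are zero.

The boundaries $\pa_-C_w$ and $\pa_+C_w$ are diffeomorphic to the links of $f_t$ and $f_0$. They are connected, and they are simply connected if $m\ge3$. Read from the top, $C_w$ is built from $\pa_+C_w$ with handles of index at least $m+1\ge3$. Hence $C_w$ is connected, and it is simply connected if $m\ge3$. For $m=2$ this gives condition (b). For $m\ge3$, Smale's $h$-cobordism theorem \cite[Theorem 9.1]{Mh} gives condition (a).
\end{proof}

\subsection{Milnor fibers.} We can now prove the first half of Theorem \ref{thMain}.

\begin{prop}\label{propW}
The Weinstein domains $W(f_0)$ and $W(f_t)$ are deformation equivalent.
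\end{prop}

\begin{proof}
Take $w\ne0$ small, and perturb $\varphi$ in the interior of $W_-$ to make it Morse there too. Apply Theorem \ref{thCE} to $C_w$. The homotopy is constant near $\pa_-C_w$, so it extends to $W_+$ as the constant homotopy on $W_-$. The final function has no critical points with values in $[a,1]$. Its sublevel sets for the values between $1$ and $a$ deform $W_+$ into $W_-$.
\end{proof}

\section{Proof of Theorem \ref{thMain}}

It remains to compare the contact pairs. We keep the notation of \S\ref{subSub}, and put $\sigma=\lam_{|f|^2}$. This is the pullback by $f$ of the form $2r^2d\theta$ on $\C$. It vanishes at the points of $X$, and
\begin{equation}\label{eqS}
(d\sigma)^2=0,\qquad\sigma\wedge d\sigma=0,\qquad d|f|^2\wedge d\sigma=0,\qquad d|f|^2\wedge\sigma=|f|^2d\sigma .
\end{equation}

\subsection{From the hypersurface to the ambient space.} The homotopy of Theorem \ref{thCE} lives on $X$ and ignores the complex structure. The following notion lets us turn it into a family of contact pairs.

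\begin{defn}\label{defAdm}
Let $\lam$ be a $1$-form and $u$ a function on $B'$, and let $b>0$. The triple $(\lam,u,b)$ is {\it admissible} if:

(i) $u>b$ outside $B$;

(ii) near the origin, $u=\alpha|x|^2+\beta|g|^2$ with constants $\alpha>0$, $\beta\ge0$, and $\lam=\lam_u$;

(iii) on $(X\setminus\{0\})\cap\{u\le b\}$, the form $\lam|_X$ is a Liouville form inducing the complex orientation, and its Liouville field $Z$ satisfies $du(Z)\ge0$, with strict inequality where $u=b$.

\noindent A {\it path} of admissible triples is a piecewise smooth family over a compact interval, for which the neighborhood in (ii) is independent of the parameter.
\end{defn}

For an admissible triple and $c\ge0$, put
$$
R=u+c|f|^2,\qquad\Lambda=\lam+c\sigma,\qquad M=\{R=b\}.
$$
By (i), $M$ is a compact subset of $B$.

\begin{prop}\label{propAmb}
Given a path of admissible triples, the following hold along the whole path for all sufficiently large $c$. The number $b$ is a regular value of $R$, the form $\Lambda|_M$ is a contact form, and $X$ meets $M$ transversally in a contact submanifold. Consequently the pairs $(M,M\cap X)$ at the two ends of the path are contactomorphic.
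\end{prop}

\begin{proof}
On $X$ we have $R=u$ and $\Lambda=\lam$. So the assertion about $M\cap X$ follows from the other two, together with (iii) and \eqref{eqZ}. For the other two, it is enough to show that the top-degree form
$$\Theta=dR\wedge\Lambda\wedge(d\Lambda)^m$$
is positive at every point of $M$.

Let $B''\subset B_\delta$ be an open ball around the origin on which (ii) holds along the path. There $R=\alpha|x|^2+\beta|g|^2+c|f|^2$ is strictly plurisubharmonic, and $\Lambda=\lam_R$. By the choice of $\delta$, the only critical point of $R$ in $B''$ is the origin, which is not in $M$. By \eqref{eqZ} in dimension $2n$, we get $\Theta>0$ on $M\cap B''$, for all $c\ge0$.

We turn to $M\setminus B''$. By \eqref{eqS},
$$
\Lambda\wedge(d\Lambda)^m=\lam\wedge(d\lam)^m+c\,\sigma\wedge(d\lam)^m+cm\,\lam\wedge(d\lam)^{m-1}\wedge d\sigma .
$$
Multiply by $dR=du+c\,d|f|^2$, and use \eqref{eqS} and the equation $c|f|^2=b-u$ of $M$. At the points of $M$ we obtain
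\begin{align*}
\Theta/c={}&\Big(m\,du\wedge\lam\wedge(d\lam)^{m-1}+(b-u)(d\lam)^m\Big)\wedge d\sigma\\
&+\Big(c^{-1}du\wedge\lam+d|f|^2\wedge\lam+du\wedge\sigma\Big)\wedge(d\lam)^m .
\end{align*}
The function $b-u$ is bounded on $B$, uniformly along the path. Hence $|f|=O(c^{-1/2})$ on $M$, and the second line is $O(c^{-1/2})$.

The first line does not depend on $c$. At a point of $(X\cap B)\setminus\{0\}$ the map $f$ is a submersion, so for a $2m$-form $\omega$ the product $\omega\wedge d\sigma$ is positive exactly when $\omega|_X$ is. By \eqref{eqZ}, the bracket in the first line restricts on $X$ to
$$\big(du(Z)+b-u\big)\,(d\lam|_X)^m .$$
By (iii), this is positive at every point of $X\setminus\{0\}$ with $u\le b$.

Suppose now that $\Theta\le0$ at points $x_j\in M\setminus B''$, for some parameters $s_j$ and some $c_j\to\infty$. After passing to a subsequence, $s_j$ and $x_j$ converge. The limit point lies in $X\setminus B''$ and satisfies $u\le b$ for the limit triple. So $\Theta/c_j$ at $x_j$ converges to a positive form, a contradiction.
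\end{proof}

\subsection{The path.} We join $(\lam_{|x|^2},|x|^2,1)$ to $(\lam_{|x|^2},|x|^2,a)$ by a path of admissible triples, in five steps.

{\it Step 1.} Take $(\lam_{\varphi_s},\varphi_s,1)$ for $s$ from $0$ to $1$. These triples are admissible by \S\ref{subSub}. The last one is $(\lam_\varphi,\varphi,1)$.

{\it Step 2.} On $C_0=X\cap\{a\le\varphi\le1\}$, first perturb $\varphi$ to a Morse function as in \S\ref{subSub}, through strictly plurisubharmonic functions. Then apply Theorem \ref{thCE}, as Lemma \ref{lemTop} allows. We obtain a family $(\lam_s,u_s)$ on $C_0$ that starts at the restriction of $(\lam_\varphi,\varphi)$ and satisfies (iii) with $b=1$.

The function $u_s-\varphi$ is supported in the interior of $C_0$, and we extend it by zero to $X$. The form $\lam_s-\lam_\varphi|_X$ vanishes near $\pa_-C_0$. We extend it by zero to $X\cap\{\varphi\le a\}$, and smoothly beyond $\pa_+C_0$. Since $C_0$ is a compact submanifold of the interior of $B$ that misses the origin, both differences extend further to $B'$, with supports in a fixed compact subset of the interior of $B$ that misses the origin. We choose the extensions piecewise smooth in $s$, and zero at the initial parameter. Adding them to $(\lam_\varphi,\varphi)$ gives a path of admissible triples with $b=1$. It ends at a triple $(\lam',u',1)$ such that $u'$ has no critical point on $C_0$.

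{\it Step 3.} Take $(\lam',u',b)$, with $b$ decreasing from $1$ to $a$. These triples are admissible because $du'(Z)>0$ on $C_0$.

{\it Step 4.} Keeping $b=a$, interpolate linearly from $(\lam',u')$ to $(\lam_\varphi,\varphi)$. The restrictions of these two pairs to $X$ agree near $X\cap\{\varphi\le a\}$, and both functions are greater than $a$ on the rest of $X$. So the triples remain admissible.

{\it Step 5.} Take $(\lam_{\varphi_s},\varphi_s,a)$ for $s$ from $1$ to $0$. These are again admissible by \S\ref{subSub}.

\medskip
By Proposition \ref{propAmb}, for large $c$ there is a contactomorphism of pairs
$$
\big(\{|x|^2+c|f|^2=1\},\ X\cap\pa B\big)\ \cong\ \big(\{|x|^2+c|f|^2=a\},\ X\cap S_{\sqrt a}\big),
$$
where both contact structures are given by the complex tangencies. The left side is $\cP(f_0)$, by \eqref{eqBigP}. The right side lies in $B_\delta$. By the choice of $\delta$, the level stays regular as $c$ decreases to $0$, so the right side is $\cP(f_t)$. Together with Proposition \ref{propW}, this proves Theorem \ref{thMain}. \qed

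\begin{rmk}
Let $\eta>0$ be small. Along the path above, $\lam$ makes each fiber $f^{-1}(w)\cap\{u\le b\}$ with $|w|=\eta$ a Liouville domain. This follows from (ii) near the origin, and from (iii) and continuity elsewhere. So the Milnor fibrations of $f_0$ and $f_t$ are also deformation equivalent as bundles of Liouville domains over the circle.
\end{rmk}

\section{$\mu$-constant sections}

The remaining statements of the introduction are local in $t$. So it is enough to find sections for $t$ near $0$.

\subsection{Proof of Theorem \ref{thDP}.} Since $f_0$ has multiplicity two, after a unitary change of coordinates we have $(\pa^2f_0/\pa x_n^2)(0)\ne0$. Take $g_t=\pa f_t/\pa x_n$. For small $t$, the germ $H_t=g_t^{-1}(0)$ is smooth, with coordinates $x_1,\ldots,x_{n-1}$. In these coordinates, the partial derivatives of $f_t|_{H_t}$ are the restrictions of $\pa f_t/\pa x_1,\ldots,\pa f_t/\pa x_{n-1}$, because $\pa f_t/\pa x_n$ vanishes on $H_t$. So $f_t$ and $f_t|_{H_t}$ have isomorphic Jacobian algebras, and $\mu(f_t,g_t)=\mu(f_t)$ is constant. Theorem \ref{thMain} applies. \qed

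\subsection{Proof of Theorem \ref{thTS}.} We can vary the two summands one after the other, so we may assume that $q_t=q$ is constant. Let $g$ be a generic linear form in $y$. The Jacobian algebra of a sum in separate variables is the tensor product of the Jacobian algebras of the summands. Hence
$$
\mu(p_t+q)=\mu(p_t)\,\mu(q),\qquad\mu(p_t+q,\,g)=\mu(p_t)\,\mu(q|_{g=0}),
$$
where the last factor is $1$ if $y$ is a single variable. Both numbers are constant, and Theorem \ref{thMain} applies. \qed

\subsection{Proof of Corollary \ref{corTwo}.} Let $H=\{g=0\}$ be a hyperplane that is generic for $f_0$. Semicontinuity of the Milnor number gives, for small $t$,
$$
\mu^{(n-1)}(f_t)\le\mu(f_t|_H)\le\mu(f_0|_H)=\mu^{(n-1)}(f_0).
$$
The two ends are equal, so $g$ is a $\mu$-constant section. \qed

\begin{ex}
A special section can be $\mu$-constant when the generic one is not. The Brian\c{c}on--Speder family \cite{BS}
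$$f_t=z^5+tzy^6+y^7x+x^{15}$$
is $\mu$-constant near $t=0$, while $\mu^{(2)}(f_t)$ jumps there. The section $y=0$ is the curve $z^5+x^{15}=0$ for every $t$.
\end{ex}

\subsection{Proof of Corollary \ref{corMD}.} Consider a normal isolated numerically $\Q$-Gorenstein singularity whose link $L$ satisfies $H^1(L,\Q)=0$. McLean \cite[Theorem 1.1]{M16} proved that a contact invariant of $L$, the highest minimal index, equals twice the minimal discrepancy if the latter is non-negative, and is negative otherwise. For $n\ge4$, the singularities $f_t^{-1}(0)$ are normal and Gorenstein, and their links are simply connected. We have shown that these links are contactomorphic. So if $\md(f_t)\ge0$ for one $t$, then it takes the same value for all $t$. \qed

\begin{thebibliography}{CNP}

\bibitem[BS]{BS} J. Brian\c{c}on, J.-P. Speder, {\it La trivialit\'e topologique n'implique pas les conditions de Whitney.} C. R. Acad. Sci. Paris S\'er. A 280 (1975).

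\bibitem[CNP]{CNP} C. Caubel, A. N\'emethi, P. Popescu-Pampu, {\it Milnor open books and Milnor fillable contact 3-manifolds.} Topology 45 (2006).

\bibitem[CE]{CE} K. Cieliebak, Y. Eliashberg, {\it From Stein to Weinstein and back.} Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem[Co]{C} S. Courte, {\it Contact manifolds with symplectomorphic symplectizations.} Geom. Topol. 18 (2014).

\bibitem[FP]{FP} J. Fern\'andez de Bobadilla, T. Pe{\l}ka, {\it Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families.} Ann. of Math. 200 (2024).

\bibitem[Ge]{G} H. Geiges, {\it An introduction to contact topology.} Cambridge Univ. Press, 2008.

\bibitem[Gr]{Gr} G.-M. Greuel, {\it Der Gau{\ss}-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten.} Math. Ann. 214 (1975).

\bibitem[L]{L} L\^e D. T., {\it Calculation of Milnor number of isolated singularity of complete intersection.} Funct. Anal. Appl. 8 (1974).

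\bibitem[LR]{LR} L\^e D. T., C. P. Ramanujam, {\it The invariance of Milnor's number implies the invariance of the topological type.} Amer. J. Math. 98 (1976).

\bibitem[LS]{LS} L\^e D. T., K. Saito, {\it La constance du nombre de Milnor donne des bonnes stratifications.} C. R. Acad. Sci. Paris S\'er. A 277 (1973).

\bibitem[Mc1]{M16} M. McLean, {\it Reeb orbits and the minimal discrepancy of an isolated singularity.} Invent. Math. 204 (2016).

\bibitem[Mc2]{M19} M. McLean, {\it Floer cohomology, multiplicity and the log canonical threshold.} Geom. Topol. 23 (2019).

\bibitem[Mi1]{Mh} J. Milnor, {\it Lectures on the $h$-cobordism theorem.} Princeton Univ. Press, 1965.

\bibitem[Mi2]{Ms} J. Milnor, {\it Singular points of complex hypersurfaces.} Ann. of Math. Studies 61, 1968.

\bibitem[O]{O} D. O'Shea, {\it Vanishing folds in families of singularities.} Proc. Sympos. Pure Math. 40, Part 2, 1983.

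\bibitem[T]{T} B. Teissier, {\it Cycles \'evanescents, sections planes et conditions de Whitney.} Ast\'erisque 7--8 (1973).

\bibitem[U]{U} I. Ustilovsky, {\it Infinitely many contact structures on $S^{4m+1}$.} Int. Math. Res. Not. (1999).

\bibitem[V]{V} A. N. Varchenko, {\it Contact structures and isolated singularities.} Moscow Univ. Math. Bull. 35 (1980).

\end{thebibliography}

\end{document}
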